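\documentclass[12pt, a4paper, parskip=half, abstracton]{scrartcl}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\hB{\hspace*{\fill}$\qed$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ccat}{C^{*}\mathbf{Cat}}
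\newcommand{\nCcat}{C^{*}\mathbf{Cat}^{\mathrm{nu}}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}

\title{Crossed products of non-unital $C^{*}$-categories by small categories, homotopy colimits and exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the maximal crossed product of a diagram of possibly non-unital $C^{*}$-categories indexed by a small category $\bI$. We show that it preserves exact sequences, or excisive squares, if and only if every span in $\bI$ can be completed to a commutative square. The same condition characterizes the exactness of the colimit over $\bI$. We also determine all $\bI$ for which the crossed product is Morita invariant, and all $\bI$ for which it is the homotopy colimit. In particular, the crossed product by a group is the homotopy quotient without any unitality assumption.
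\end{abstract}

\tableofcontents

\section{Introduction}

If a group $G$ acts on a $C^{*}$-algebra $A$, then the maximal crossed product $A\rtimes G$ serves as a quotient of $A$ by $G$, and it turns invariant ideals of $A$ into ideals. Bunke \cite{Bun20} extended this construction to the category $\nCcat$ of small, possibly non-unital $C^{*}$-categories and possibly non-unital functors. He showed that the crossed product preserves exact sequences and excisive squares \cite[Thm. 1.5, 1.7]{Bun20}, that it sends weak equivalences to unitary equivalences \cite[Prop. 1.4]{Bun20}, and that it is the homotopy quotient \cite[Thm. 1.2]{Bun20}. Each of these statements has a unitality hypothesis.

By \cite[Prop. 7.3]{Bun20} the crossed product is the colimit over $BG$ of an explicit resolution $L(\bC)$ of the $G$-category $\bC$. Such a resolution exists for every small category $\bI$ and every $\bC$ in $\Fun(\bI,\nCcat)$, and we set
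$$\bC\rtimes \bI:=\colim_{\bI}L(\bC)$$
(Definition \ref{def:cross}). On diagrams in the category $\Ccat$ of unital $C^{*}$-categories and unital functors this is the homotopy colimit. For example, if a monoid $P$ acts by unital endomorphisms on a unital $C^{*}$-algebra $A$, then $A\rtimes BP$ is the universal unital $C^{*}$-algebra generated by $A$ and unitaries $u_{p}$ with $u_{p}u_{q}=u_{pq}$ and $u_{p}au_{p}^{*}=p(a)$.

In the present paper we drop the unitality hypotheses and determine for which $\bI$ exactness, excision, invariance and the homotopy colimit formula hold. The answers involve the following conditions.

\begin{ddd}\label{def:ore} We consider three conditions on a small category $\bI$.
\begin{enumerate}
\item[\textup{(O1)}] For all morphisms $f,g$ with the same source there are $p,q$ with $pf=qg$.
\item[\textup{(O2)}] If $f,g$ are parallel and $fh=gh$ for some $h$, then $pf=pg$ for some $p$.
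\item[\textup{(O3)}] For every object $i$ there is a morphism $\tau$ with source $i$ such that for every $g$ with source $i$ there is $p$ with $pg=\tau$.
\end{enumerate}
\end{ddd}

Conditions (O1) and (O2) are the Ore conditions for a calculus of left fractions, and (O3) implies (O1). Groupoids and categories with a final object satisfy all three conditions. Filtered categories and commutative monoids satisfy (O1) and (O2), but the monoid $\mathbb N$ does not satisfy (O3). The category of finite ordinals and all injections, and the monoid of injective self-maps of $\mathbb N$, satisfy (O1) but not (O2). The free monoid on two generators does not satisfy (O1).

A sequence $0\to\bC\to\bD\to\bQ\to 0$ in $\nCcat$ is exact if both functors are bijective on objects and the sequence is exact on all morphism spaces. Exactness of a sequence of diagrams is understood objectwise, and a morphism of diagrams is a weak equivalence if it is objectwise a unitary equivalence. Following \cite[Def. 8.11]{Bun20}, a commutative square
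$$\xymatrix{\bA\ar[r]\ar[d]&\bB\ar[d]\\ \bC\ar[r]&\bD}$$
in $\nCcat$ is excisive if the horizontal functors are inclusions of ideals and $\bB/\bA\to\bD/\bC$ is a unitary equivalence in $\Ccat$. For a square of diagrams we require objectwise inclusions of ideals and a weak equivalence in $\Fun(\bI,\Ccat)$. Note that $\bB$ and $\bD$ need not be unital.

\begin{theorem}[exactness]\label{thm:A}
The following assertions are equivalent:
\begin{enumerate}
\item\label{A1} $\bI$ satisfies \textup{(O1)}.
\item\label{A2} The functor $\colim_{\bI}:\Fun(\bI,\nCcat)\to\nCcat$ preserves exact sequences.
\item\label{A3} The functor $-\rtimes\bI:\Fun(\bI,\nCcat)\to\nCcat$ preserves exact sequences.
\item\label{A4} $-\rtimes\bI$ preserves exact sequences whose middle term is in $\Fun(\bI,\Ccat)$.
\item\label{A5} $-\rtimes\bI$ preserves excisive squares.
\end{enumerate}
\end{theorem}

No cancellation property of $\bI$ and no injectivity or non-degeneracy of the structure functors is needed. Assertion \ref{A2} is specific to $C^{*}$-categories. For $\C$-linear $*$-categories it fails already for $B\mathbb Z$, since on algebras with zero product the colimit is the functor of coinvariants.

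We now turn to homotopy colimits. Unitary equivalences between non-unital $C^{*}$-categories are defined using multipliers \cite[Sec. 3]{BE}. We let $\ell:\nCcat\to\nCcat_{\infty}$ be the Dwyer--Kan localization at these equivalences. In Definition \ref{def:cross} we construct a $C^{*}$-category $\bC_{h\bI}$ and a natural functor $\kappa_{\bC}:\bC_{h\bI}\to\bC\rtimes\bI$.

\begin{theorem}[homotopy colimits]\label{thm:H}
The $\infty$-category $\nCcat_{\infty}$ is a cocomplete $(2,1)$-category. For every small category $\bI$ and every $\bC$ in $\Fun(\bI,\nCcat)$ we have a natural equivalence $\colim_{\bI}\ell(\bC)\simeq\ell(\bC_{h\bI})$. If all structure functors of $\bC$ are non-degenerate, then $\bC_{h\bI}=\bC\rtimes\bI$.
\end{theorem}

Since automorphisms are non-degenerate we obtain the non-unital version of \cite[Thm. 1.2.2]{Bun20}.

\begin{kor}
If $G$ is a group and $\bC$ is in $\Fun(BG,\nCcat)$, then $\colim_{BG}\ell(\bC)\simeq\ell(\bC\rtimes G)$.
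\end{kor}

For degenerate diagrams the comparison is governed by (O2) and (O3). By a Morita equivalence we mean the categorical version of an isomorphism onto a full hereditary subalgebra (Definition \ref{def:mor}). Unitary equivalences become equivalences in $\nCcat_{\infty}$, and every functor with the latter property is a Morita equivalence.

\begin{theorem}[Morita invariance]\label{thm:B}
The following assertions are equivalent:
\begin{enumerate}
\item\label{B1} $\bI$ satisfies \textup{(O1)} and \textup{(O2)}.
\item\label{B2} $-\rtimes\bI$ sends objectwise Morita equivalences to Morita equivalences.
\item\label{B3} $-\rtimes\bI$ sends weak equivalences to Morita equivalences.
\item\label{B4} $\kappa_{\bC}$ is a Morita equivalence for every $\bC$ in $\Fun(\bI,\nCcat)$.
\item\label{B5} For every exact sequence $0\to\bC\to\bD\to\bQ\to0$ in $\Fun(\bI,\nCcat)$ the functor $\bC_{h\bI}\to\Ker(\bD_{h\bI}\to\bQ_{h\bI})$ is a Morita equivalence.
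\end{enumerate}
\end{theorem}

The functor $\bD_{h\bI}\to\bQ_{h\bI}$ is always a quotient functor, so Assertion \ref{B5} says that the homotopy colimit is exact up to Morita equivalence.

\begin{theorem}[crossed product and homotopy colimit]\label{thm:C}
The following assertions are equivalent:
\begin{enumerate}
\item\label{C1} $\bI$ satisfies \textup{(O2)} and \textup{(O3)}.
\item\label{C2} $\ell(\kappa_{\bC})$ is an equivalence for every $\bC$ in $\Fun(\bI,\nCcat)$.
\item\label{C3} $\ell(-\rtimes\bI)$ sends weak equivalences to equivalences.
\end{enumerate}
\end{theorem}

Some cases of the sufficiency of our conditions are known. For groups, the unitality hypothesis in the exactness theorem can also be removed by combining \cite[Thm. 6.10, Prop. 8.9]{Bun20} with the classical result for algebras, and Morita invariance in the unital case is treated in \cite[Sec. 16]{BE}. Filtered colimits are exact by \cite[Lem. 7.20]{BEL}. For semigroups of endomorphisms, exact sequences associated with extendible ideals were obtained by Adji \cite{Adj} and Larsen \cite{Lar}. Laca \cite{Lac} dilates actions of Ore semigroups to group actions. Albandik and Meyer \cite{AM15} describe Cuntz--Pimsner algebras over monoids satisfying the Ore conditions in terms of Fell bundles over groups. For monoids, the sufficiency part of Theorem \ref{thm:B} is close to these results. To our knowledge, exactness under (O1) alone and the three characterizations are new. For abelian groups the question which colimits are exact goes back to Oberst \cite{Obe} and Isbell--Mitchell \cite{IM}.

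The closest relatives of Theorem \ref{thm:H} concern $C^{*}$-algebras and correspondences. Diagrams of proper correspondences have bicategorical colimits \cite{AM16}, and $\bC_{h\bI}$ is an analogue of these. Meyer \cite{Mey} has shown that the bicategory of proper correspondences is the Dwyer--Kan localization of $C^{*}$-algebras at the corner embeddings.

In Sections \ref{sec:colim} and \ref{sec:cross} we fix notation and construct the crossed product. Theorem \ref{thm:H} is shown in Section \ref{sec:homotopy}. Section \ref{sec:rep} contains the analytic argument for the sufficiency of the Ore conditions, and Section \ref{sec:test} contains the diagrams which show their necessity. The remaining proofs are completed in Section \ref{sec:main}.

\section{Non-unital $C^{*}$-categories and their colimits}\label{sec:colim}

We write $\bC(x,y)$ for the space of morphisms from $x$ to $y$. Functors are linear and preserve the involution. Ideals are closed and contain all objects. We will use the following standard facts \cite{GLR}, \cite{Mit} without further mention.
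\begin{enumerate}
\item For objects $x_{1},\dots,x_{n}$ of $\bC$ the matrices $(a_{st})$ with $a_{st}$ in $\bC(x_{t},x_{s})$ form a $C^{*}$-algebra. In it the matrix $(m_{s}^{*}m_{t})$ is positive for all morphisms $m_{s}:x_{s}\to y$.
\item Functors are contractive and have closed range on every morphism space. Faithful functors are isometric. Quotients by ideals are $C^{*}$-categories.
\item If $(e_{\nu})$ is an approximate unit of $\bC(x,x)$, then $ae_{\nu}\to a$ for every $a$ with source $x$. By Cohen factorization $a=a_{1}a_{2}$ with $a_{2}$ in $\bC(x,x)$.
\item Every $C^{*}$-category has a faithful representation. Here a representation is a functor to Hilbert spaces and bounded operators, which may be degenerate.
\end{enumerate}
The unitalization $\bC^{+}$ adjoins a new unit at every object. It fits into a natural exact sequence $0\to\bC\to\bC^{+}\to\C[\Ob(\bC)]\to0$, and every functor $\chi:\bC\to\C$ has a unique unital extension $\chi^{+}:\bC^{+}\to\C$.

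Let $\phi:\bC\to\bD$ be in $\nCcat$.

\begin{ddd}\label{def:mor} The functor $\phi$ is called
\begin{enumerate}
\item non-degenerate, if for every object $x$ it sends approximate units of $\bC(x,x)$ to approximate units of $\bD(\phi x,\phi x)$;
\item hereditary, if $\phi(b)d\phi(a)\in\phi(\bC(x,y))$ for all $a:x\to x'$ and $b:y'\to y$ in $\bC$ and all $d:\phi x'\to\phi y'$ in $\bD$;
\item a Morita equivalence, if it is faithful and hereditary, and its image generates $\bD$ as an ideal;
\item a unitary equivalence, if it is fully faithful and every object of $\bD$ is isomorphic to an object in the image by a unitary of the multiplier category of $\bD$.
\end{enumerate}
\end{ddd}

Let $\bC$ be in $\Fun(\bI,\nCcat)$. We write $\bC_{i}$ for its value at $i$, and $fx$, $fa$ for the images of an object $x$ and a morphism $a$ under the structure functor $\bC(f)$. We call $\bC$ \emph{non-degenerate} if all $\bC(f)$ are. We call $\bC$ \emph{free} if $\Ob(\bC):\bI\to\Set$ is a coproduct of corepresentable functors. This means that there is a family of objects $b\in\Ob(\bC_{i(b)})$, called a basis, such that every object of every $\bC_{k}$ equals $fb$ for unique $b$ and $f:i(b)\to k$.

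The category $\nCcat$ is cocomplete and $\Ob$ preserves colimits \cite[Thm. 4.1, Sec. 3]{Bun20}. We write $[x]$ and $[a]$ for the images in $\colim_{\bI}\bC$ of an object and a morphism of $\bC_{i}$, and we call the morphisms $[a]$ \emph{generators}. By the universal property, the morphism spaces of the colimit are the closed linear spans of the composites of generators.

\begin{lem}\label{lem:right}
If $0\to\bC\to\bD\to\bQ\to0$ is exact in $\Fun(\bI,\nCcat)$, then $\colim_{\bI}\bQ$ is the quotient of $\colim_{\bI}\bD$ by the ideal generated by the image of $\colim_{\bI}\bC$.
\end{lem}
\begin{proof}
Functors out of this quotient correspond to cocones on $\bD$ which annihilate the morphisms of $\bC$. These are the cocones on $\bQ$.
\end{proof}

Let $\phi:\bC\to\bD$ be in $\Fun(\bI,\nCcat)$.

\begin{lem}\label{lem:O1} Assume that $\bI$ satisfies \textup{(O1)}.
\begin{enumerate}
\item\label{O1a} For objects $x$ of $\bC_{i}$ and $y$ of $\bC_{j}$ we have $[x]=[y]$ if and only if there are $f:i\to k$ and $g:j\to k$ with $fx=gy$.
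\item\label{O1b} The morphism spaces of $\colim_{\bI}\bC$ are the closed linear spans of the generators.
\item\label{O1c} If $\phi$ is objectwise hereditary, then $\colim_{\bI}\phi$ is hereditary.
\item\label{O1d} If $\phi$ is objectwise the inclusion of an ideal, then the image of $\colim_{\bI}\phi$ is an ideal.
\end{enumerate}
\end{lem}
\begin{proof}
The relation described in Assertion \ref{O1a} is reflexive and symmetric, and by (O1) it is transitive. Hence it is the equivalence relation which defines $\colim_{\bI}\Ob(\bC)$.

Consequently, if $[b]$ and $[a]$ are composable, then there are $f,g$ such that $gb$ and $fa$ are composable in one category $\bC_{k}$, and $[b][a]=[gb\circ fa]$. This shows Assertion \ref{O1b}.

It now suffices to check Assertions \ref{O1c} and \ref{O1d} on generators. Applying Assertion \ref{O1a} to $\bD$ twice, we see that a composable triple $[\phi b],[d],[\phi a]$ can be represented by a composable triple $\phi b,d,\phi a$ in one category $\bD_{k}$. There we can use the assumption on $\phi_{k}$. The same argument for pairs gives Assertion \ref{O1d}.
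\end{proof}

\section{Crossed products}\label{sec:cross}

Let $\bC$ be in $\Fun(\bI,\nCcat)$. We define $L(\bC)$ in $\Fun(\bI,\nCcat)$ as follows:
\begin{enumerate}
\item objects: The objects of $L(\bC)_{k}$ are the pairs $(f,x)$ of a morphism $f:i\to k$ in $\bI$ and an object $x$ of $\bC_{i}$.
\item morphisms: We set $L(\bC)_{k}((f,x),(g,y)):=\bC_{k}(fx,gy)$, with the composition and involution of $\bC_{k}$.
\item structure functors: A morphism $r:k\to l$ sends $(f,x)$ to $(rf,x)$ and acts on morphisms by $\bC(r)$.
\end{enumerate}
The functor $L$ preserves exact sequences, and $(f,x)\mapsto fx$ defines a natural transformation $\lambda:L(\bC)\to\bC$.

Let $L^{h}(\bC)_{k}$ be the wide subcategory of $L(\bC)_{k}$ whose space of morphisms from $(f:i\to k,x)$ to $(g:j\to k,y)$ is the closed linear span of
$$g\big(\bC_{j}(y,y)\big)\cdot\bC_{k}(fx,gy)\cdot f\big(\bC_{i}(x,x)\big)\ .$$
Equivalently, it consists of the $a$ with $a\,f(e_{\nu})\to a$ and $g(e'_{\mu})\,a\to a$ for approximate units of $\bC_{i}(x,x)$ and $\bC_{j}(y,y)$. These subcategories form a subdiagram $L^{h}(\bC)$ which is functorial in $\bC$. Both $L(\bC)$ and $L^{h}(\bC)$ are free with basis consisting of the objects $(\id_{i},x)$.

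\begin{ddd}\label{def:cross}
We define
$$\bC\rtimes\bI:=\colim_{\bI}L(\bC)\ ,\qquad \bC_{h\bI}:=\colim_{\bI}L^{h}(\bC)\ ,$$
and we let $\kappa_{\bC}:\bC_{h\bI}\to\bC\rtimes\bI$ be induced by the inclusion.
\end{ddd}

The objects of both categories are the pairs $(i,x)$ with $x$ in $\Ob(\bC_{i})$. The representatives of $(i,x)$ are the objects $(f,x)$ for all $f$ with source $i$.

\begin{rem}
For $\bI=BG$ the map $(g,x)\mapsto(gx,g)$ identifies $L(\bC)$ with the $G$-category of the same name in \cite[Sec. 7]{Bun20}. By \cite[Prop. 7.3]{Bun20}, $\bC\rtimes BG$ is therefore the maximal crossed product $\bC\rtimes G$. In the monoid example of the introduction, the class of $a$, viewed as a morphism from $p$ to $q$ in $L(A)$, corresponds to $u_{q}^{*}au_{p}$. \hB
\end{rem}

\begin{lem}\label{lem:L}\mbox{}
\begin{enumerate}
\item\label{La} $L^{h}(\bC)$ is non-degenerate. If $\bC$ is non-degenerate, then $L^{h}(\bC)=L(\bC)$.
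\item\label{Lb} $L^{h}(\bC)\to L(\bC)$ is objectwise a Morita equivalence.
\item\label{Lc} $L$ preserves objectwise Morita equivalences.
\item\label{Ld} $(-)_{h\bI}$ sends objectwise quotient functors to quotient functors.
\end{enumerate}
\end{lem}
\begin{proof}
The net $(f(e_{\nu}))$ is an approximate unit at $(f,x)$ in $L^{h}(\bC)_{k}$, and $r$ sends it to the corresponding net for $(rf,x)$. This implies Assertion \ref{La}.

The inclusion in Assertion \ref{Lb} is faithful and hereditary by construction. Every morphism with source $(f,x)$ in $L(\bC)_{k}$ factors through an endomorphism of $(\id_{k},fx)$, and these endomorphisms belong to $L^{h}(\bC)_{k}$. Hence the image generates.

In Assertion \ref{Lc} it is clear that $L(\phi)_{k}$ is faithful and hereditary if $\phi_{k}:\bC_{k}\to\bD_{k}$ is. If products $d_{1}\phi(a)d_{2}$ span dense subspaces of the morphism spaces of $\bD_{k}$, then the same holds in $L(\bD)_{k}$, where we view $a$ as a morphism between objects of the form $(\id_{k},x)$.

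For a quotient functor $\bD\to\bQ$ the functor $L^{h}(\bD)_{k}\to L^{h}(\bQ)_{k}$ is bijective on objects and has dense, hence full, range on morphism spaces. Assertion \ref{Ld} now follows from Lemma \ref{lem:right}.
\end{proof}

\begin{prop}\label{prop:unital}
On $\Fun(\bI,\Ccat)$ the functor $-\rtimes\bI$ takes values in $\Ccat$, computes the homotopy colimit with respect to the unitary equivalences, and sends weak equivalences to unitary equivalences.
\end{prop}
\begin{proof}
By \cite{Del} the category $\Ccat$ has a cofibrantly generated model structure whose weak equivalences are the unitary equivalences, and whose trivial fibrations are the fully faithful functors which are surjective on objects. A free diagram is cofibrant in the projective model structure. Indeed, a lift against an objectwise trivial fibration can be chosen on the basis, and it then extends uniquely to all objects and morphisms. Hence $\lambda:L(\bC)\to\bC$ is a cofibrant replacement. The assertions follow since $\colim_{\bI}$ is a left Quillen functor, and since the inclusion $\Ccat\to\nCcat$ is a left adjoint \cite[Sec. 3]{Bun20} and so preserves colimits.
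\end{proof}

\section{Homotopy colimits of non-unital $C^{*}$-categories}\label{sec:homotopy}

In this section we describe $\nCcat_{\infty}$ by a simplicial category and prove Theorem \ref{thm:H}.

For $\bC$ in $\nCcat$ let $\bC[n]$ be the $C^{*}$-category with objects $\Ob(\bC)\times\{0,\dots,n\}$ and $\bC[n]((x,s),(y,t)):=\bC(x,y)$. For a functor $h:\bC[n]\to\bT$ we let $h_{ts}(a)$ be the image of $a$ viewed as a morphism $(x,s)\to(y,t)$. Thus $h_{ut}(b)h_{ts}(a)=h_{us}(ba)$ and $h_{ts}(a)^{*}=h_{st}(a^{*})$. We define a simplicial category $\cK$ as follows:
\begin{enumerate}
\item objects: The objects of $\cK$ are those of $\nCcat$.
\item morphisms: We set $\Map(\bC,\bD)_{n}:=\Hom_{\nCcat}(\bC[n],\bD)$.
\item composition: The composite of $h:\bC[n]\to\bD$ and $h':\bD[n]\to\bE$ is $h'\circ\hat h$, where $\hat h:\bC[n]\to\bD[n]$ sends $(x,s)$ to $(h(x,s),s)$ and acts by $h$ on morphisms.
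\end{enumerate}
A $1$-simplex $h$ is called a homotopy from $h_{00}$ to $h_{11}$, and we get a corresponding notion of homotopy equivalence. Homotopic functors annihilate the same morphisms, since $\|h_{00}(a)\|=\|h_{10}(a)\|=\|h_{11}(a)\|$ by the $C^{*}$-identity.

Let $\bT$ be in $\nCcat$, and fix a faithful representation of $\bT$ on Hilbert spaces $(H_{z})$, which we omit from the notation. For $\phi:\bC\to\bT$ let $P^{\phi}_{x}$ be the projection onto the closure of $\phi(\bC(x,x))H_{\phi x}$. We define a groupoid $\cG(\bC,\bT)$ as follows:
\begin{enumerate}
\item objects: The objects are the functors $\bC\to\bT$.
\item morphisms: A morphism $\phi\to\psi$ is a family of operators $v_{x}:H_{\phi x}\to H_{\psi x}$ with $v_{x}^{*}v_{x}=P^{\phi}_{x}$ and $v_{x}v_{x}^{*}=P^{\psi}_{x}$, and such that
\begin{equation}\label{eq:v}
v_{y}\phi(a)=\psi(a)v_{x}\in\bT(\phi x,\psi y)\qquad\text{for all }a:x\to y\ .
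\end{equation}
\item composition: Families are composed objectwise.
\end{enumerate}
The composite of $v:\phi\to\psi$ and $w$ satisfies \eqref{eq:v} since $wv\phi(a_{1}a_{2})=(w\psi(a_{1}))(v\phi(a_{2}))$. The identity of $\phi$ is $P^{\phi}$, and the inverse of $v$ is $v^{*}$.

\begin{lem}\label{lem:nerve}
$\Map(\bC,\bT)$ is isomorphic to the nerve of $\cG(\bC,\bT)$. Precomposition with a non-degenerate functor $\theta:\bC'\to\bC$ corresponds to $v\mapsto(v_{\theta x})_{x}$.
\end{lem}
\begin{proof}
An $n$-simplex of the nerve consists of functors $\phi_{s}$ and morphisms $v^{ts}:\phi_{s}\to\phi_{t}$ with $v^{ut}v^{ts}=v^{us}$. It gives a functor $\bC[n]\to\bT$ by $h_{ts}(a):=v^{ts}_{y}\phi_{s}(a)$, and $h$ determines the $v^{ts}$.

Conversely, let $h$ be given, set $\phi_{s}:=h_{ss}$, and let $(e_{\nu})$ be an approximate unit of $\bC(x,x)$. The contractions $h_{ts}(e_{\nu})=h_{ts}(e_{\nu}^{1/2})\phi_{s}(e_{\nu}^{1/2})$ vanish on the kernel of $P^{\phi_{s}}_{x}$, and $h_{ts}(e_{\nu})\phi_{s}(b)\to h_{ts}(b)$ for $b$ in $\bC(x,x)$. So they have a strong limit $v_{x}^{ts}$. Passing to the limit gives
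$$(v^{ts})^{*}=v^{st}\ ,\quad v^{ut}v^{ts}=v^{us}\ ,\quad v^{ss}=P^{\phi_{s}}\ ,\quad v^{ts}_{y}\phi_{s}(a)=h_{ts}(a)=\phi_{t}(a)v^{ts}_{x}\ .$$
Hence $h$ comes from an $n$-simplex of the nerve. The last assertion follows from the description of $v$ as a limit.
\end{proof}

\begin{lem}\label{lem:equiv}
Unitary equivalences are homotopy equivalences, and homotopy equivalences are Morita equivalences.
\end{lem}
\begin{proof}
Let $\phi:\bC\to\bD$ be a unitary equivalence. For every object $y$ of $\bD$ choose an object $\psi y$ of $\bC$ and a unitary multiplier $u_{y}:\phi\psi y\to y$. For $d:y\to y'$ set $\psi(d):=\phi^{-1}(u_{y'}^{*}du_{y})$. Then $h_{10}(d):=du_{y}$ determines a homotopy $h$ from $\phi\psi$ to $\id_{\bD}$, and $a\mapsto\phi^{-1}(h_{ts}(\phi a))$ is a homotopy from $\psi\phi$ to $\id_{\bC}$.

Now let $\phi$ be a homotopy equivalence with inverse $\psi$. Choose homotopies $h$ from $\id_{\bD}$ to $\phi\psi$ and $k$ from $\id_{\bC}$ to $\psi\phi$. Since $\psi\phi$ and $\phi\psi$ annihilate no non-zero morphism, $\phi$ and $\psi$ are faithful. The formula $d_{1}d_{2}d_{3}=h_{01}(d_{1})\,\phi\psi(d_{2})\,h_{10}(d_{3})$ shows that the image of $\phi$ generates $\bD$ as an ideal. Finally, consider $e=\phi(b_{1}b_{2})\,d\,\phi(a_{1}a_{2})$ and set $m:=k_{01}(b_{2})\psi(d)k_{10}(a_{1})$. Then
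$$\psi(e)=k_{10}(b_{1})\,m\,k_{01}(a_{2})=k_{10}(b_{1})k_{00}(m)k_{01}(a_{2})=\psi\phi(b_{1}ma_{2})\ .$$
Hence $e=\phi(b_{1}ma_{2})$, and $\phi$ is hereditary.
\end{proof}

The proof of the next proposition is the usual cylinder argument, compare \cite[Sec. 1.3.4]{HA} and \cite[Prop. 3.5]{Bun23}.

\begin{prop}\label{prop:DK}
The functor from $\nCcat$ to the coherent nerve $N(\cK)$ is the Dwyer--Kan localization at the unitary equivalences.
\end{prop}
\begin{proof}
Let $W$ be the set of unitary equivalences, and let $\cK_{n}$ be the ordinary category whose morphisms are the $n$-simplices of the mapping spaces. Then $\cK_{0}=\nCcat$. We use the general fact that the coherent nerve of a Kan-enriched category $\cK$ is the colimit in $\infty$-categories of the simplicial diagram $[n]\mapsto\cK_{n}$ \cite[Sec. 1.3.4]{HA}.

Let $s:\cK_{0}\to\cK_{n}$ be the degeneracy, and define $R:\cK_{n}\to\cK_{0}$ by $\bC\mapsto\bC[n]$ and $h\mapsto\hat h$. Note that $Rs(W)\subseteq W$. The projections $\pr:\bC[n]\to\bC$ belong to $W$ and form a transformation $Rs\to\id$. The identity functors of the $\bC[n]$ form a transformation $\eta:\id\to sR$, and $s(\pr)\circ\eta$ is the identity. Hence $s$ induces an equivalence $\cK_{0}[W^{-1}]\simeq\cK_{n}[s(W)^{-1}]$. Since localization commutes with colimits we get
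$$N(\cK)[W^{-1}]\simeq\colim_{[n]\in\Delta^{\mathrm{op}}}\cK_{n}[s(W)^{-1}]\simeq\cK_{0}[W^{-1}]\ .$$
By Lemma \ref{lem:equiv} the elements of $W$ are already equivalences in $N(\cK)$.
\end{proof}

In particular, $\ell(\phi)$ is an equivalence if and only if $\phi$ is a homotopy equivalence.

Let $\bE$ be in $\Fun(\bI,\nCcat)$.

\begin{prop}\label{prop:cofib}
If $\bE$ is free and non-degenerate, then $\ell$ sends the colimit cocone of $\bE$ to a colimit cocone in $\nCcat_{\infty}$.
\end{prop}
\begin{proof}
Let $\bK:=\colim_{\bI}\bE$, with structure functors $\iota_{i}:\bE_{i}\to\bK$. We first show that $\iota_{i}$ is non-degenerate. For an object $x$ of $\bE_{i}$ consider the morphisms $a$ in $\bK$ with source $[x]$ such that $a[e_{\nu}]\to a$, where $(e_{\nu})$ is an approximate unit at $x$. Since $\bE$ is non-degenerate this set does not change if we replace $x$ by $fx$, so it only depends on $[x]$. Hence it contains all generators with source $[x]$, and therefore all morphisms with source $[x]$.

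By \cite[Thm. 4.2.4.1]{HTT} and Lemma \ref{lem:nerve} we must show for every $\bT$ that $\cG(\bK,\bT)$ is the homotopy limit of the groupoids $\cG(\bE_{i},\bT)$. This homotopy limit is the groupoid of descent data:
\begin{enumerate}
\item objects: An object consists of functors $\phi_{i}:\bE_{i}\to\bT$ and morphisms $v^{f}:\phi_{i}\to\phi_{j}\circ\bE(f)$ for all $f:i\to j$, such that $v_{x}^{gf}=v^{g}_{fx}v_{x}^{f}$.
\item morphisms: A morphism $(\phi',v')\to(\phi,v)$ is a family of morphisms $w_{i}:\phi'_{i}\to\phi_{i}$ with $w_{j,fx}v'^{f}_{x}=v^{f}_{x}w_{i,x}$.
\end{enumerate}
Functors $\bK\to\bT$ correspond to the strict data, in which all $v^{f}$ are identities.

A morphism between the strict data of $\phi',\phi:\bK\to\bT$ is a family $(w_{i,x})$ which only depends on the class $[x]$. We have $P^{\phi\iota_{i}}_{x}=P^{\phi}_{[x]}$, and similarly for $\phi'$, since $\iota_{i}$ is non-degenerate. Condition \eqref{eq:v} passes from generators to their composites and to closed linear spans. So these families are precisely the morphisms $\phi'\to\phi$ in $\cG(\bK,\bT)$, and the comparison functor is fully faithful.

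It remains to show that every descent datum $(\phi,v)$ is isomorphic to a strict one. Write an object $y$ of $\bE_{j}$ uniquely as $fb$, with $b$ a basis object of $\bE_{i}$ and $f:i\to j$. We set
$$\psi_{j}(y):=\phi_{i}(b)\ ,\qquad w_{j,y}:=v_{b}^{f}\ ,\qquad \psi_{j}(a):=w_{j,y'}^{*}\,\phi_{j}(a)\,w_{j,y}\quad\text{for }a:y\to y'\ .$$
By non-degeneracy $w_{j,y}w_{j,y}^{*}=P^{\phi_{j}}_{y}$. Moreover, for an approximate unit $(e_{\nu})$ at $b$ the operator
$$\phi_{j}(a)w_{j,y}=\lim_{\nu}\phi_{j}(a)\phi_{j}(fe_{\nu})v^{f}_{b}$$
belongs to $\bT$ by \eqref{eq:v}. Writing $a=a_{1}a_{2}$ we see that $\psi_{j}(a)=(\phi_{j}(a_{1}^{*})w_{j,y'})^{*}(\phi_{j}(a_{2})w_{j,y})$ belongs to $\bT$ as well. So $\psi_{j}$ is a functor $\bE_{j}\to\bT$, and $w_{j}:\psi_{j}\to\phi_{j}$ is a morphism in $\cG(\bE_{j},\bT)$. For $g:j\to k$ the cocycle relation gives $w_{k,gy}=v^{g}_{y}w_{j,y}$. This implies $\psi_{k}\circ\bE(g)=\psi_{j}$, and it says that $w$ is an isomorphism from the strict datum $\psi$ to $(\phi,v)$.
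\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
By Proposition \ref{prop:DK} and Lemma \ref{lem:nerve}, $\nCcat_{\infty}$ is a $(2,1)$-category.

The functor $\lambda_{k}:L^{h}(\bC)_{k}\to\bC_{k}$ has the section $x\mapsto(\id_{k},x)$. It is a homotopy equivalence. The required homotopy $L^{h}(\bC)_{k}[1]\to L^{h}(\bC)_{k}$ sends $((f,x),0)$ to $(f,x)$ and $((f,x),1)$ to $(\id_{k},fx)$, and it does not change the underlying morphisms of $\bC_{k}$. Since $L^{h}(\bC)$ is free and non-degenerate, Proposition \ref{prop:cofib} gives natural equivalences
$$\colim_{\bI}\ell(\bC)\simeq\colim_{\bI}\ell(L^{h}(\bC))\simeq\ell(\bC_{h\bI})\ .$$
Every family of objects and every span in $N(\cK)$ comes from $\nCcat$. Hence $\nCcat_{\infty}$ has coproducts and push-outs, and so it is cocomplete \cite[Prop. 4.4.2.6]{HTT}. The last assertion is Lemma \ref{lem:L}.\ref{La}.
\end{proof}

\section{Induction and dilation of representations}\label{sec:rep}

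In this section we show that colimits preserve faithfulness in two situations. We induce a representation objectwise in the sense of Rieffel \cite{Rie}, and then dilate the result by a direct limit, as in Laca's work on Ore semigroups \cite{Lac}. The dilation only needs (O1).

Let $\bD$ be in $\Fun(\bI,\nCcat)$. Assume that for every $k$ we are given a representation $\sigma_{k}$ of $\bD_{k}$ on Hilbert spaces $(N_{k,y})_{y}$, and for every $f:k\to l$ isometries $V_{f,y}:N_{k,y}\to N_{l,fy}$, such that:
\begin{enumerate}
\item[(a)] $V_{\id,y}=1$ and $V_{g,fy}V_{f,y}=V_{gf,y}$.
\item[(b)] $V_{f,y'}\sigma_{k}(d)=\sigma_{l}(fd)V_{f,y}$ for all $d:y\to y'$ in $\bD_{k}$.
\item[(c)] $V_{f,y}=V_{g,y}$ whenever $f,g:k\to l$ satisfy $fy=gy$.
\end{enumerate}

\begin{lem}\label{lem:dil}
If $\bI$ satisfies \textup{(O1)}, then there are a representation $\sigma$ of $\colim_{\bI}\bD$ on Hilbert spaces $(N_{\eta})_{\eta}$ and isometries $U_{k,y}:N_{k,y}\to N_{[y]}$ such that
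$$U_{l,fy}V_{f,y}=U_{k,y}\qquad\text{and}\qquad\sigma([d])U_{k,y}=U_{k,y'}\sigma_{k}(d)$$
for all $f:k\to l$ and all $d:y\to y'$ in $\bD_{k}$.
\end{lem}
\begin{proof}
Let $\eta$ be an object of the colimit. We preorder the pairs $(k,y)$ with $[y]=\eta$ by $(k,y)\le(l,fy)$ for $f:k\to l$. This preorder is directed by Lemma \ref{lem:O1}.\ref{O1a}. By (a) and (c) the $N_{k,y}$ form a direct system of Hilbert spaces and isometries over it. Let $N_{\eta}$ be the direct limit, with structure maps $U_{k,y}$.

For fixed $(k,y)$ the subspaces $U_{l,fy}N_{l,fy}$, for $f:k\to l$, form a directed family with dense union in $N_{[y]}$. For $d:y\to y'$ in $\bD_{k}$ we define on this union
\begin{equation}\label{eq:dil}
\tilde\sigma_{k}(d)\,U_{l,fy}n:=U_{l,fy'}\,\sigma_{l}(fd)\,n\ .
\end{equation}
By (b) the right-hand side does not change if we replace $(f,n)$ by $(pf,V_{p,fy}n)$. By (O1) any two vectors of the union can be brought in this way to the form $U_{l,fy}n$ and $U_{l,fy}n'$ with the same $f$. Since $U_{l,fy}$ is injective, \eqref{eq:dil} is well defined and linear. It is bounded by $\|d\|$ and so extends to $N_{[y]}$.

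Formula \eqref{eq:dil} shows that $\tilde\sigma_{k}$ is linear and multiplicative. By (O1) we can also write given vectors in the dense subspaces of $N_{[y]}$ and $N_{[y']}$ as $U_{l,fy}n$ and $U_{l,fy'}n'$ with the same $f$. This gives $\tilde\sigma_{k}(d)^{*}=\tilde\sigma_{k}(d^{*})$. Finally, for $r:k\to k'$ the operators $\tilde\sigma_{k'}(rd)$ and $\tilde\sigma_{k}(d)$ agree on $U_{l,fry}N_{l,fry}$ for all $f:k'\to l$, so they are equal. The $\tilde\sigma_{k}$ therefore form a cocone and induce $\sigma$.
\end{proof}

Let $\phi:\bC\to\bD$ in $\Fun(\bI,\nCcat)$ be objectwise faithful and hereditary.

\begin{prop}\label{prop:faith}
Assume that $\bI$ satisfies \textup{(O1)} and that one of the following holds:
\begin{enumerate}
\item\label{Fa} $\phi$ is objectwise the inclusion of an ideal.
\item\label{Fb} $\bI$ satisfies \textup{(O2)} and $\bD$ is free.
\end{enumerate}
Then $\colim_{\bI}\phi$ is faithful.
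\end{prop}
\begin{proof}
Let $\pi$ be a faithful representation of $\colim_{\bI}\bC$ on Hilbert spaces $(H_{\xi})_{\xi}$.

\emph{Step 1: Induction.} For objects $x$ of $\bC_{k}$ and $y$ of $\bD_{k}$ let $M_{k}(x,y)$ be the closed linear span of $\bD_{k}(\phi x,y)\,\phi(\bC_{k}(x,x))$. Since $\phi_{k}$ is hereditary and faithful, for $m$ in $M_{k}(x,y)$ and $m'$ in $M_{k}(x',y)$ there is a unique $\langle m,m'\rangle$ in $\bC_{k}(x',x)$ with $\phi(\langle m,m'\rangle)=m^{*}m'$. On the algebraic sum $\bigoplus_{x}M_{k}(x,y)\otimes H_{[x]}$ we define
$$\langle m\otimes\zeta,m'\otimes\zeta'\rangle:=\big\langle\zeta,\pi([\langle m,m'\rangle])\zeta'\big\rangle\ .$$
For finitely many $m_{s}$ in $M_{k}(x_{s},y)$ and $d:y\to y'$ we have the matrix inequalities
$$0\le(m_{s}^{*}d^{*}dm_{t})\le\|d\|^{2}(m_{s}^{*}m_{t})\ ,\qquad 0\le(m_{s}^{*}m_{t})\ .$$
Injective homomorphisms of $C^{*}$-algebras detect positivity, so these inequalities also hold for the preimages under $\phi$. Hence the form is positive semi-definite. We let $N_{k,y}$ be the Hausdorff completion. The formula $\sigma_{k}(d)(m\otimes\zeta):=dm\otimes\zeta$ then defines a representation of $\bD_{k}$. Since $\langle fm,fm'\rangle=f\langle m,m'\rangle$, the formula $V_{f,y}(m\otimes\zeta):=fm\otimes\zeta$ defines isometries. They satisfy (a) and (b).

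Let $H_{k,x}\subseteq H_{[x]}$ be the closed linear span of the ranges of the operators $\pi([a])$ for all $a$ in $\bC_{k}$ with target $x$. The formula $J_{k,x}(\pi([a])\zeta):=\phi(a)\otimes\zeta$ preserves scalar products and so defines an isometry $J_{k,x}:H_{k,x}\to N_{k,\phi x}$. For $f:k\to l$ we have $H_{k,x}\subseteq H_{l,fx}$. On $H_{k,x}$ we have
\begin{equation}\label{eq:J}
J_{l,fx}=V_{f,\phi x}J_{k,x}\ ,\qquad J_{k,x'}\pi([a])=\sigma_{k}(\phi a)J_{k,x}\quad\text{for }a:x\to x'\text{ in }\bC_{k}\ .
\end{equation}

\emph{Step 2: Condition \textup{(c)}.} In Case \ref{Fa} we have $M_{k}(x',x)=\bC_{k}(x',x)$, so all $J_{k,x}$ are unitary. By \eqref{eq:J} they identify $V_{f,x}$ with the inclusion $H_{k,x}\subseteq H_{l,fx}$. This inclusion depends on $f$ only through $l$ and $fx$.

In Case \ref{Fb} let $f,g:k\to l$ satisfy $fy=gy$, and write $y=hb$ with a basis object $b$. Freeness gives $fh=gh$, and (O2) gives $p$ with $pf=pg$. Then $V_{p,fy}V_{f,y}=V_{p,fy}V_{g,y}$ by (a). Since $V_{p,fy}$ is injective we get $V_{f,y}=V_{g,y}$.

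\emph{Step 3: Comparison of norms.} Let $\sigma$ and $U$ be as in Lemma \ref{lem:dil}, and write $\Phi:=\colim_{\bI}\phi$. For an object $\xi$ of $\colim_{\bI}\bC$ the subspaces $H_{k,x}$ with $[x]=\xi$ form a directed family. Let $H^{\circ}_{\xi}$ be the closure of their union. By \eqref{eq:J} the maps $U_{k,\phi x}J_{k,x}$ combine to an isometry $J_{\xi}:H_{\xi}^{\circ}\to N_{\Phi\xi}$.

Let $a:x\to x'$ be in $\bC_{k}$. Applying \eqref{eq:J} to $fa$, we get $\sigma(\Phi[a])J_{[x]}=J_{[x']}\pi([a])$ on $H_{l,fx}$ for every $f:k\to l$. The union of these subspaces is dense in $H^{\circ}_{[x]}$. By Lemma \ref{lem:O1}.\ref{O1b} we conclude that
$$\sigma(\Phi a)J_{\xi}=J_{\xi'}\pi(a)|_{H^{\circ}_{\xi}}$$
for every $a:\xi\to\xi'$ in $\colim_{\bI}\bC$. The range of $\pi(a^{*})$ is contained in $H^{\circ}_{\xi}$, so $\pi(a)$ vanishes on the orthogonal complement of $H^{\circ}_{\xi}$. Hence $\|a\|=\|\pi(a)\|\le\|\sigma(\Phi a)\|\le\|\Phi a\|$.
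\end{proof}

\begin{kor}\label{kor:mor}
Assume that $\bI$ satisfies \textup{(O1)} and \textup{(O2)}. If $\phi:\bC\to\bD$ is objectwise a Morita equivalence and $\bD$ is free, then $\colim_{\bI}\phi$ is a Morita equivalence.
\end{kor}
\begin{proof}
The functor is faithful by Proposition \ref{prop:faith} and hereditary by Lemma \ref{lem:O1}.\ref{O1c}. Consider the ideal generated by its image. Its preimage in $\bD_{k}$ is an ideal containing the image of $\phi_{k}$, so it is all of $\bD_{k}$. The ideal therefore contains all generators.
\end{proof}

\section{Test diagrams}\label{sec:test}

The failure of each of the three conditions will be detected by one construction. Its input consists of
\begin{enumerate}
\item an object $c$ of $\bI$,
\item a functor $K:\bI\to\Set$ which sends all morphisms to injections,
\item for every $z:c\to k$ a subset $S_{z}$ of $K(k)$, such that $rS_{z}\subseteq S_{rz}$ for all $r:k\to l$.
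\end{enumerate}
Let $\cS(k)$ be the set of subsets of $K(k)$ of the form $rS_{z}$, for $z:c\to l$ and $r:l\to k$. For $x$ in $\cS(k)$ we write $S_{x}:=x$. We define $\bD$ in $\Fun(\bI,\nCcat)$ as follows:
\begin{enumerate}
\item objects: $\Ob(\bD_{k}):=\cS(k)\sqcup\Hom_{\bI}(c,k)$.
\item morphisms: $\bD_{k}(x,y):=c_{0}(S_{x}\cap S_{y})$, viewed as a space of functions on $K(k)$. Composition and involution are the pointwise product and conjugation.
\item structure functors: $r$ acts on objects by direct image and by composition, and on morphisms by extension by zero along $K(r)$.
\end{enumerate}
We write $\delta_{e}$ for the characteristic function of a point $e$. Note that
\begin{equation}\label{eq:supp}
L^{h}(\bD)_{k}((r,x),(r',x'))=c_{0}(rS_{x}\cap r'S_{x'})\ .
\end{equation}
Let $\bC_{k}$ be the full subcategory of $\bD_{k}$ on $\cS(k)$. The diagram $\bC$ is non-degenerate. The inclusion $\bC\to\bD$ is a weak equivalence, since the constant function $1$ is a unitary multiplier from the object $z$ to the object $S_{z}$. Since $\bD^{+}$ is non-degenerate as well, we have functors
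\begin{equation}\label{eq:chain}
\bC\rtimes\bI=\bC_{h\bI}\longrightarrow\bD_{h\bI}\xrightarrow{\ \kappa_{\bD}\ }\bD\rtimes\bI\longrightarrow\bD^{+}\rtimes\bI=(\bD^{+})_{h\bI}\ .
\end{equation}
The first of them is a homotopy equivalence by Theorem \ref{thm:H}. We will test the three functors
\begin{equation}\label{eq:three}
\bC\rtimes\bI\to\bD\rtimes\bI\ ,\qquad\kappa_{\bD}\ ,\qquad\bD_{h\bI}\to\Ker\big((\bD^{+})_{h\bI}\to\C[\Ob(\bD)]_{h\bI}\big)
\end{equation}
obtained from \eqref{eq:chain}. Let $\gamma$ denote the object $(c,\id_{c})$ of $\bD\rtimes\bI$. A cocone $\bD\to\C$ induces, via $\lambda$, a functor $\bD\rtimes\bI\to\C$ which we denote by the same symbol.

\begin{lem}\label{lem:T1}
If \textup{(O1)} fails, then the input can be chosen such that none of the functors in \eqref{eq:three} is hereditary, and such that the image of $\bD\rtimes\bI$ in $\bD^{+}\rtimes\bI$ is not an ideal.
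\end{lem}
\begin{proof}
Choose $f:c\to i$ and $g:c\to j$ such that no morphism is of both forms $pf$ and $qg$. Let $K$ be constant with value $\{1,2\}$. We set $S_{z}:=\{1\}$ if $z=pf$ for some $p$, $S_{z}:=\{2\}$ if $z=qg$ for some $q$, and $S_{z}:=\emptyset$ otherwise. Consider the objects $\alpha:=(i,S_{f})$ and $\beta:=(j,S_{g})$ and the generators
$$w_{1}:=[\delta_{1}:(\id_{i},S_{f})\to(f,\id_{c})]:\alpha\to\gamma\ ,\qquad w_{2}:=[\delta_{2}:(g,\id_{c})\to(\id_{j},S_{g})]:\gamma\to\beta$$
of $\bD\rtimes\bI$. Since every $S_{x}$ has at most one element, $\chi(a):=a(1)+a(2)$ defines a cocone $\bD\to\C$. We have $\chi(w_{2}w_{1})=1$. Using $\chi^{+}$ we see that $w_{2}w_{1}$ is non-zero even in $\bD^{+}\rtimes\bI$. Its image there lies in the kernel in \eqref{eq:three}.

We have $w_{2}w_{1}=e_{\beta}w_{2}w_{1}e_{\alpha}$, where $e_{\alpha}=[\delta_{1}]$ and $e_{\beta}=[\delta_{2}]$ are endomorphisms of $\alpha$ and $\beta$ which come from $\bC\rtimes\bI$. On the other hand, by \eqref{eq:supp} a non-zero generator of $\bD_{h\bI}$ or $\bC_{h\bI}$ only connects objects $(l,x)$ and $(l',x')$ with $S_{x}=S_{x'}$. So these two categories have no non-zero morphism $\alpha\to\beta$. Hence none of the three functors is hereditary.

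Let $u:(i,f)\to\gamma$ in $\bD^{+}\rtimes\bI$ be the class of the adjoined unit of the object $f$ of $\bD_{i}$, viewed as a morphism $(\id_{i},f)\to(f,\id_{c})$. Consider the cocone $\chi_{2}(a):=a(2)$. Then $\chi_{2}^{+}(w_{2}u)=1$. But $\chi_{2}$ annihilates every generator of $\bD\rtimes\bI$ with source $(i,f)$, because $S_{rf}=\{1\}$ for all $r$. It therefore annihilates all morphisms with this source. So $w_{2}$ belongs to the image of $\bD\rtimes\bI$, while $w_{2}u$ does not.
\end{proof}

\begin{lem}\label{lem:T2}
If \textup{(O1)} holds and \textup{(O2)} fails, then the input can be chosen such that none of the functors in \eqref{eq:three} is faithful.
\end{lem}
\begin{proof}
Choose $h:c\to i$ and $f,g:i\to j$ with $fh=gh$ and $pf\ne pg$ for all $p$. For $u,v:i\to k$ write $u\sim v$ if $pu=pv$ for some $p$. This relation is transitive: if $pu=pv$ and $qv=qw$, choose $p'p=q'q$, and then $p'pu=p'pw$. It is preserved by composition with $r:k\to l$: if $pu=pv$, choose $p'p=r'r$, and then $r'ru=r'rv$. Clearly $ru\sim rv$ implies $u\sim v$. Hence $K(k):=\Hom_{\bI}(i,k)/{\sim}$ is a functor which sends morphisms to injections. We let $S_{z}$ be the set of classes of the $u$ with $uh=z$. The class $e$ of $\id_{i}$ belongs to $S_{h}$, and $fe\neq ge$.

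Let $w$ be the class in $\bD\rtimes\bI$ of $\delta_{e}:(h,\id_{c})\to(\id_{i},S_{h})$. Applying $f$ and $g$ we see that the projection $w^{*}w$ is represented both by $\delta_{fe}$ and by $\delta_{ge}$. These are orthogonal endomorphisms of the same object $(fh,\id_{c})=(gh,\id_{c})$ of $L(\bD)_{j}$. Hence $w^{*}w=0$, and so $ww^{*}=0$.

Now $ww^{*}$ is the image of the class $\epsilon$ in $\bC\rtimes\bI$ of the endomorphism $\delta_{e}$ of $(\id_{i},S_{h})$. In view of \eqref{eq:chain} it suffices to show that the image of $\epsilon$ in $\bD_{h\bI}$ is non-zero. For an object $(r,x)$ of $L^{h}(\bD)_{k}$ let $V_{r,x}:\ell^{2}(S_{x})\to\ell^{2}(K(k))$ be the isometry induced by $K(r)$. Its range is $\ell^{2}(rS_{x})$. By \eqref{eq:supp} the assignment
$$(r,x)\mapsto\ell^{2}(S_{x})\ ,\qquad\big(a:(r,x)\to(r',x')\big)\mapsto V_{r',x'}^{*}\,a\,V_{r,x}$$
is a representation of $L^{h}(\bD)_{k}$, where $a$ acts by multiplication. These representations form a cocone. The resulting representation of $\bD_{h\bI}$ sends the image of $\epsilon$ to a projection of rank one.
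\end{proof}

\begin{lem}\label{lem:T3}
If \textup{(O3)} fails, then the input can be chosen such that $\bC\rtimes\bI\to\bD\rtimes\bI$ is not a homotopy equivalence.
\end{lem}
\begin{proof}
Assume that (O3) fails at the object $c$. Let $K$ be constant, with value the set $X$ of all morphisms with source $c$. Let $S_{z}$ be the set of $g$ in $X$ such that $z=pg$ for some $p$. By assumption every $S_{z}$, and hence every $S_{x}$, is a proper subset of $X$. Evaluation at $g$ in $X$ is a cocone $\chi_{g}:\bD\to\C$. Since $g\in S_{g}$, the function $\delta_{g}$ is an endomorphism of $(g,\id_{c})$. Its class is an endomorphism of $\gamma$ with $\chi_{g}([\delta_{g}])=1$.

By \eqref{eq:chain} it suffices to show that $\kappa_{\bD}$ has no homotopy inverse $\psi$. Suppose that $\psi$ exists, write $\psi(\gamma)=(l,x)$, and choose $g$ in $X\setminus S_{x}$. By \eqref{eq:supp} the functor $\chi_{g}\kappa_{\bD}$ annihilates all generators, and hence all morphisms, with source $(l,x)$. So $\chi_{g}\kappa_{\bD}\psi$ annihilates $[\delta_{g}]$, while the homotopic functor $\chi_{g}$ does not. This is a contradiction.
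\end{proof}

\section{Exactness and invariance of crossed products}\label{sec:main}

We now combine the results of the preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (O1), and let $0\to\bC\to\bD\to\bQ\to0$ be exact. The induced functors between the colimits are bijective on objects. The functor $\colim_{\bI}\bC\to\colim_{\bI}\bD$ is faithful by Case \ref{Fa} of Proposition \ref{prop:faith}. Its image is an ideal by Lemma \ref{lem:O1}.\ref{O1d}, and the quotient is $\colim_{\bI}\bQ$ by Lemma \ref{lem:right}. So Assertion \ref{A1} implies Assertion \ref{A2}. Since $L$ is exact, Assertion \ref{A2} implies Assertion \ref{A3}, which contains Assertion \ref{A4}.

Assume Assertion \ref{A3} and consider an excisive square of diagrams. After forming crossed products the horizontal functors are inclusions of ideals, and the functor between the quotients is isomorphic to $(\bB/\bA)\rtimes\bI\to(\bD/\bC)\rtimes\bI$. This is a unitary equivalence in $\Ccat$ by Proposition \ref{prop:unital}. So Assertion \ref{A5} holds.

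If (O1) fails, let $\bD$ be as in Lemma \ref{lem:T1}. Then the sequence $0\to\bD\to\bD^{+}\to\C[\Ob(\bD)]\to0$ violates Assertion \ref{A4}. The square whose rows are $\bD\to\bD^{+}$ and whose columns are identities violates Assertion \ref{A5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (O1) and (O2). Assertions \ref{B2} and \ref{B4} follow from Corollary \ref{kor:mor} together with Lemma \ref{lem:L}.\ref{Lc} and Lemma \ref{lem:L}.\ref{Lb}, respectively. Assertion \ref{B2} implies Assertion \ref{B3} by Lemma \ref{lem:equiv}.

We next deduce Assertion \ref{B5}. By Assertion \ref{B4} and Theorem \ref{thm:A} we can view $\bC_{h\bI}$, $\bC\rtimes\bI$ and $\bD_{h\bI}$ as wide subcategories of $\bD\rtimes\bI$. Since $\kappa_{\bQ}$ is faithful, the kernel in question is
$$\bK=\bD_{h\bI}\cap(\bC\rtimes\bI)\ .$$
The subcategory $\bC_{h\bI}$ is hereditary in $\bC\rtimes\bI$, and hence in $\bK$. Moreover, $\bK$ is hereditary in $\bC\rtimes\bI$ because $\bD_{h\bI}$ is hereditary in $\bD\rtimes\bI$. Write a morphism of $\bK$ as a product $k_{1}k_{2}k_{3}$ in $\bK$. Since $\bC_{h\bI}$ generates $\bC\rtimes\bI$ as an ideal, $k_{2}$ is a limit of sums of products $ac_{1}c_{2}c_{3}b$ with $a,b$ in $\bC\rtimes\bI$ and $c_{1},c_{2},c_{3}$ in $\bC_{h\bI}$. The factors $k_{1}ac_{1}$ and $c_{3}bk_{3}$ belong to $\bK$. So $\bC_{h\bI}$ generates $\bK$ as an ideal.

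Conversely, assume that (O1) or (O2) fails. By Lemmas \ref{lem:T1} and \ref{lem:T2} there is a test diagram for which none of the functors in \eqref{eq:three} is a Morita equivalence. The first of them violates Assertions \ref{B2} and \ref{B3}, the second violates Assertion \ref{B4}, and the third violates Assertion \ref{B5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (O2) and (O3), so that (O1) holds as well. By Theorems \ref{thm:A} and \ref{thm:B}, $\bC\rtimes\bI$ is an ideal in $\bC^{+}\rtimes\bI$, and $\bC_{h\bI}$ is a wide hereditary subcategory of $\bC\rtimes\bI$.

For an object $\alpha=(i,x)$ choose $\tau:i\to i'$ as in (O3), and set $\alpha':=(i',\tau x)$. The adjoined unit of $\tau x$, viewed as a morphism $(\tau,x)\to(\id_{i'},\tau x)$, represents a unitary $u_{\alpha}:\alpha\to\alpha'$ in $\bC^{+}\rtimes\bI$. Let $(e_{\nu})$ be an approximate unit of $\bC_{i'}(\tau x,\tau x)$, and let $\bar e_{\nu}$ in $\bC_{h\bI}(\alpha',\alpha')$ be the class of $e_{\nu}$ as an endomorphism of $(\id_{i'},\tau x)$. Then $u_{\alpha}^{*}\bar e_{\nu}u_{\alpha}$ is the class of $e_{\nu}$ as an endomorphism of $(\tau,x)$.

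A generator of $\bC\rtimes\bI$ with source $\alpha$ has a representative with source $(g,x)$ for some $g$. Applying $p$ with $pg=\tau$ we get a representative with source $(\tau,x)$. It follows that $au_{\alpha}^{*}\bar e_{\nu}u_{\alpha}\to a$ for every $a$ in $\bC\rtimes\bI$ with source $\alpha$. Equivalently, $b\bar e_{\nu}\to b$ for every $b$ in $\bC\rtimes\bI$ with source $\alpha'$.

Since $\bC_{h\bI}$ is hereditary, this has two consequences for $a:\alpha\to\beta$ in $\bC\rtimes\bI$. First, $u_{\beta}au_{\alpha}^{*}$ belongs to $\bC_{h\bI}$. Second, if $a$ belongs to $\bC_{h\bI}$, then so do $u_{\beta}a$ and $au_{\alpha}^{*}$; here we also use approximate units of $\bC_{h\bI}$ at $\alpha$ and $\beta$. Now define $h:(\bC\rtimes\bI)[1]\to\bC\rtimes\bI$ by
$$h_{00}(a):=a\ ,\quad h_{10}(a):=u_{\beta}a\ ,\quad h_{01}(a):=au_{\alpha}^{*}\ ,\quad h_{11}(a):=u_{\beta}au_{\alpha}^{*}\ .$$
The functor $h_{11}$ takes values in $\bC_{h\bI}$, and $h$ restricts to a homotopy on $\bC_{h\bI}$. So $h_{11}$ is a homotopy inverse of $\kappa_{\bC}$. This shows Assertion \ref{C2}.

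Assertion \ref{C2} implies Assertion \ref{C3}, since $\kappa$ is natural and $\ell((-)_{h\bI})$ inverts weak equivalences by Theorem \ref{thm:H}.

Finally, assume Assertion \ref{C3}. By Lemma \ref{lem:equiv} the crossed product sends weak equivalences to Morita equivalences. Hence (O2) holds by Theorem \ref{thm:B}, and (O3) holds by Lemma \ref{lem:T3}.
\end{proof}

\end{document}
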